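\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\AF}{\mathbb A}
\newcommand{\M}{\mathfrak M}
\newcommand{\OO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbf C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\len}{len}

\begin{document}
\title{Supports, kernels and poles of geometric vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Zakharevich defined conformal fields as smooth families of partial linear operators acting on meromorphic functions of a rational loop, and proved conformal associativity for clean codominant fields. We remove the cleanness assumption. A field is codominant exactly when all the points it adds to supports lie on one finite correspondence between its parameter space and the source $Z$ of the loops.

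We then determine these operators. On functions of a given finite jet of the loop, each of them is a matrix element of a finite-dimensional representation. Consequently the order of a pole of an operator product grows at most linearly with the degree of the function to which the product is applied. Linear growth does occur, so there is no operator product expansion of uniform order in general.

We also prove Zakharevich's conjecture that, for every projective $Z$, a meromorphic functional of a rational function on $Z$ depends on finitely many jets. These results hold in every characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The ground field $\K$ is algebraically closed, of any characteristic. Varieties are reduced, irreducible and quasiprojective. We fix a projective variety $Z$ of positive dimension, possibly singular. Since our operators are only partially defined, a quasiprojective $Z$ is covered by passing to a completion.

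\subsection{Conformal fields and associativity}
Let $\M$ be the field of rational expressions in the jets of an indeterminate rational function $\xi$ on $Z$. An element of $\M$ involves finitely many points of $Z$, which form its \emph{support}. In \cite{Z} vertex operators are realized as \emph{conformal fields}: families $\C(s)$, $s\in S$, of partial linear operators in $\M$ which respect smooth families. A field is \emph{codominant} if, roughly, the points it adds to supports avoid any given divisor for general $s$.

Two theorems are at the center of that theory. By \cite[Theorem 3.16]{Z}, on each bounded part of $\M$ the added points are controlled by a $0$-cycle $\alpha_l(s)$, where $l$ indexes the bounded parts. The field is called \emph{clean} if one cycle serves for all $l$. By \cite[Theorem 3.24]{Z}, a product of \emph{clean} codominant fields is smooth outside exceptional sets attached to pairs of factors. This is conformal associativity.

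Remark 3.20 of \cite{Z} suggests that the axioms must be modified to make all codominant fields clean. Remark 3.25 indicates that without cleanness one may use an infinite sequence of exceptional sets for each pair.

\subsection{The principal results}
\begin{enumerate}
\item For a conformal field $\C$, let $\Gamma\subset S\times Z$ be the closure of the set of all added points. Then $\C$ is codominant if and only if $\Gamma$ is finite over $S$ and its components dominate both $S$ and $Z$ (Theorem~\ref{support}). Over an uncountable field, one of the two axioms of codominance is redundant.
\item Conformal associativity holds for \emph{all} codominant fields, with a single closed nowhere dense exceptional set for each pair (Theorem~\ref{assoc}). Proposition~\ref{necessity} gives a converse in characteristic $0$.
\item On the functions of $\xi|_A$, where $A\subset Z$ is a subscheme of length $m$, a codominant field has the form $\C(s)F=u\,\rho(F)\,v$. Here $\rho$ is a ring homomorphism into matrices, $u$ is a row, and $v$ is a column. The size of the matrices and the length of the support of $\C(s)F$ are bounded in terms of $m$ alone (Theorem~\ref{structure}).
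\item For such $F$, the poles of any product of codominant fields applied to $F$ have order at most $c(m)(1+\deg F)$ (Theorem~\ref{poles}).
\item The conjecture $\operatorname{MerFunc}=\operatorname{NaiveFunc}$ of \cite[\S0.11]{Z} is true for every $Z$, for loops in $\PP^1$ and more generally in $\PP^r$ (Theorem~\ref{loops}).
\end{enumerate}

\subsection{Stronger statements which fail}
One would like the operator product expansion in the form of \cite[\S0.1]{Z}: a fixed power of an equation of the singular divisor should make the product smooth. It is noted in \cite[\S1.9]{Z} that the axioms do not ensure such uniformity. We show that it is false even for clean fields on $\PP^1$, and that the linear growth in (4) is attained. The constant $c(m)$ can grow arbitrarily fast with $m$.

Moreover, a triple product can have indeterminacy which no scalar factor removes. So the strengthening of associativity stated in \cite[Remark 3.26]{Z} does not hold. These examples are in Section~\ref{examples}.

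\subsection{Related work}
The framework, and the use of Hilbert schemes to bound smooth families, are from \cite{Z}. The case $Z=\PP^1$ of (5) is announced there, with a reference to a separate manuscript. We know of no later treatment of these questions. The papers \cite{G,Bar} study homology and $\mathcal D$-modules on spaces of rational maps. A finiteness theorem for holomorphic sections over the analytic loop space of $\PP^1$ is in \cite{Zh}.

Statement (3) is an algebraic relative of Peetre's theorem on local operators (see \cite{NS}). The passage from denominators in separated variables to matrices is the classical theory of recognizable series \cite{Fl}. We force the separation by the three-term partial fraction identity familiar from Arnold's relation. The proof of (5) uses the description of multiplicative polynomial maps by symmetric tensors \cite{Ro,Fe}. That such a map factors through a finite subscheme is known \cite[Proposition 2.1.6]{Ry}; see also \cite{Ba}. We need the analogous fact for semi-invariants.

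\subsection{The plan}
Section~\ref{families} recalls the definitions and proves what we need about smooth families. Section~\ref{codom} proves (1) and (2), and Section~\ref{kernels} proves (3) and (4). Section~\ref{examples} contains the examples. Section~\ref{func}, which is independent of the others, proves (5). We do not rely on any theorem of \cite{Z}.

\section{Smooth families and conformal fields}\label{families}

In this section we state the definitions of \cite{Z} in a coordinate-free form, and show that the support of a smooth family is finite over its base.

\subsection{Meromorphic functions}
For a finite subscheme $A\subset Z$ with underlying set $|A|$, let $\M(A)$ be the field of rational functions on the vector space $\OO(A)$. The union of these fields is $\M$. We regard $F\in\M(A)$ as the functional $\xi\mapsto F(\xi|_A)$; for example, $E_z(\xi)=\xi(z)$.

There is a smallest $A$ with $F\in\M(A)$. Denote its underlying set by $\supp F$ and its length by $\len F$. Let $\deg F$ be the larger of the degrees of the numerator and the denominator of $F$ in lowest terms. For open $U\subset Z$ put $\M(U)=\{F\mid\supp F\subset U\}$.

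Fix a very ample line bundle $\cL$ and put $R_k=\Gamma(Z,\cL^k)$. The restriction $R_k\to\Gamma(A,\cL^k)$ is onto once $k$ is at least the length of $A$.

\subsection{Smooth families}
\begin{definition}\label{smooth}
A family $F_t\in\M$, parameterized by a variety $T$, is \emph{smooth} if the following hold.
\begin{itemize}
\item[(a)] There are a dominant morphism $\pi\colon T'\to T$ and a flat family of finite subschemes $A_{t'}\subset Z$ with $F_{\pi(t')}\in\M(A_{t'})$.
\item[(b)] For each $k\gg0$, locally on $T$ one has
\[F_t(n/d)=P(t;n,d)/Q(t;n,d),\qquad n,d\in R_k,\]
where $P,Q$ are polynomials on $R_k^2$ with coefficients regular in $t$, and $Q(t;\cdot,\cdot)\ne0$ for every $t$.
\end{itemize}
The \emph{support} $\Sigma(F)\subset T\times Z$ of the family is the closure of $\{(t,z)\mid z\in\supp F_t\}$.
\end{definition}

These are the generic admissibility and the flatness of the polar divisor required in \cite[Definition 1.3]{Z}.

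Let $A_t$ be a flat family over $T$ itself. Call $F$ \emph{elementary over} $A$ if, locally on $T$, it is a quotient $P_t/Q_t$ of regular functions on the vector bundle with fibers $\OO(A_t)$, with every $Q_t$ nonzero. Elementary families are smooth.

\begin{lemma}\label{elem}
If $F$ satisfies \textup{(b)} and $F_t\in\M(A_t)$ for a dense set of $t$, then $F$ is elementary over $A$.
\end{lemma}
\begin{proof}
Fix $t_0$, and take $k$ large, in particular larger than the length of $A_{t_0}$ plus $\len F_{t_0}$. The kernels $N_t$ of $R_k\to\Gamma(A_t,\cL^k)$ form a subbundle. Invariance of $P/Q$ under translations by $N_t^2$ is a polynomial identity. It holds for a dense set of $t$, hence for all $t$. By the choice of $k$, this gives $F_{t_0}\in\M(A_{t_0})$. Thus $F_t\in\M(A_t)$ for every $t$.

Choose $(n_0,d_0)$ with $Q(t_0;n_0,d_0)\ne0$ and $d_0$ invertible on $A_{t_0}$. Near $t_0$ the surjection of bundles $n\mapsto(n/d_0)|_{A_t}$ has an affine-linear section passing through $n_0$. Substituting it into $P/Q$ gives the required expression.
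\end{proof}

\begin{proposition}\label{finite}
Let $F$ be a smooth family on $T$.
\begin{enumerate}
\item The numbers $\len F_t$ are bounded, and every pull-back of $F$ is smooth.
\item $\Sigma(F)$ is finite over $T$, each of its components maps onto $T$, and $\Sigma(F)_t=\supp F_t$ for general $t$.
\item If $Y\subset T\times Z$ is closed and $\supp F_t\subset Y_t$ for general $t$, then $\Sigma(F)\subset Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $T'$ and $A$ as in (a). By Lemma~\ref{elem} the pull-back of $F$ is elementary. Replacing $T'$ by a variety dominating it, we may assume that $A$ is a disjoint union of flat families supported at points $z_1(t'),\dots,z_p(t')$. Independence of the variables attached to $z_i$ is a closed condition on $t'$. So after deleting superfluous pieces and shrinking, we have $\supp F_{\pi(t')}=\{z_i(t')\}$.

Now replace $T'$ by the closure of its image in $T\times\operatorname{Hilb}(Z)\times Z^p$. Then $\pi$ is proper and surjective, and $F_{\pi(t')}\in\M(A_{t'})$ everywhere by Lemma~\ref{elem}. This proves (1). It also shows that $\Sigma(F)$ is the union of the images of the maps $(\pi,z_i)$, and that $z\in\supp F_t$ on a dense open subset of each image. Everything else follows once we show that the fibers of $\Sigma(F)$ are finite.

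At the generic point of $T'$, write $F(n/d)$ in lowest terms as a function on $\OO(A)^2$, and let $q$ be the denominator. The function is invariant under $\OO(A)^\times$, so its numerator and denominator transform by the same character:
\begin{equation}\label{char}
q(un,ud)=\prod_iu(z_i)^{a_i}\,q(n,d).
\end{equation}
The exponent $a_i$ is the degree of both polynomials in the variables attached to $z_i$. Hence $a_i>0$.

After a blow-up of $T'$, the class of $q$ extends to a section $[q_{t'}]$ of the projectivized bundle of forms, and \eqref{char} holds everywhere. So for every $t'$, the set $\{z_i(t')\}$ consists exactly of the points on whose variables $q_{t'}$ depends.

Take $k$ large, at least twice the length of $A$, and regard $q_{t'}$ as a form on $R_k^2$, defined up to a scalar. Since $R_k$ surjects onto the sections over $A_{t'}\cup A_{t''}$, this form determines the set $\{z_i(t')\}$. Let $Q$ be as in (b) near $t_0$. For general $t'$ the form $q_{t'}$ divides $Q(\pi(t');\cdot,\cdot)$. Divisibility of nonzero polynomials of bounded degree is a closed condition, so it holds for all $t'$ over $t_0$. But $Q(t_0;\cdot,\cdot)$ has only finitely many divisors up to scalars.
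\end{proof}

The next lemma is a precise form of the property called fatness in \cite[\S0.15]{Z}.

\begin{lemma}\label{fat}
Let $U,U'\subset Z$ be nonempty open sets and $F\in\M(U)$. There is a smooth family $F_t$ on a neighborhood of $0\in\AF^1$ such that $F_0=F$, all $\Sigma(F_\bullet)_t$ lie in $U$, and $F_t\in\M(U')$ for general $t$.
\end{lemma}
\begin{proof}
Let $F\in\M(A)$ with $A\subset U$. We may assume that $U$ is affine. Choose a finite surjection $p\colon U\to\AF^{\dim Z}$, with coordinates $x$ on the target, and embed the torsion-free $\K[x]$-module $\OO(U)$ in $\K[x]^r$. Let $I$ be the ideal of $p(|A|)$. By the Artin--Rees lemma, for large $j$ the intersection $\OO(U)\cap I^j\K[x]^r$ lies in the ideal of $A$.

Let $J\subset\K[x,t]$ be the ideal of the translates $V(I^j)+tw$, for a general vector $w$. For general $t$ these translates miss $p(U\smallsetminus U')$. The ideal
\[\{f\in\OO(U)[t]\mid g(t)f\in J\,\OO(U)[t]\text{ for some }g\ne0\}\]
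defines a finite flat family $A_t\subset U$, with $A_t\subset U'$ for general $t$. This ideal lies in $J\,\K[x,t]^r$, because $\K[x,t]/J$ is flat over $\K[t]$. Setting $t=0$ gives $A\subset A_0$. Finally, extend the numerator and the denominator of $F$ from $\OO(A_0)$ to the bundle $\OO(A_t)$.
\end{proof}

\subsection{Conformal fields}
\begin{definition}\label{field}
A \emph{conformal field} on a variety $S$ consists of an open subset of $S\times Z$ with nonempty fibers $U_s$, and linear maps $\C(s)\colon\M(U_s)\to\M$, subject to the following axiom. If $F$ is a smooth family on $T$, and $s\colon T\to S$ is a morphism with $\Sigma(F)_t\subset U_{s(t)}$ for all $t$, then $\C(s(t))F_t$ is smooth.

The field is \emph{codominant} if it satisfies two conditions.
\begin{itemize}
\item[(C1)] For every nonempty open $V\subset Z$ there is a nonempty open $S_V\subset S$ such that $\supp\C(s)F\subset\supp F\cup V$ for all $s\in S_V$ and $F\in\M(U_s)$.
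\item[(C2)] If $V$ runs through the fibers of an open subset of $B\times Z$, then $S_V$ can be chosen to run through the fibers of an open subset of $B\times S$.
\end{itemize}
\end{definition}

These conditions follow from \cite[Definitions 1.10, 1.15, 1.16]{Z}, once $S$ is replaced by the open set on which the field is smooth. We require $\Sigma(F)_t$, and not just $\supp F_t$, to lie in the domain. This only weakens the axiom, and the basic examples need it. Indeed, the substitution $\xi\mapsto\xi/z$ sends the family $tE_t$ to a family which equals $E_t$ for $t\ne0$ and vanishes at $t=0$.

\begin{example}\label{basic}
Multiplication by a smooth family is a conformal field. For $\eta=a/b$ with $a,b\in R_l\smallsetminus0$, put
\[(\mathbf M_\eta F)(\xi)=F(\eta\xi),\qquad \mathbf D_\eta=\frac{d}{d\tau}\mathbf M_{1+\tau\eta}\Big|_{\tau=0}.\]
These are conformal fields with parameter $(a,b)$ and with domains $\{ab\ne0\}$ and $\{b\ne0\}$. They do not increase supports.

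Only condition (b) for $\mathbf M_\eta F_t$ needs checking. Let $T$ be affine, and let $Y$ be a thickening of $\Sigma(F)$ with $F_t\in\M(Y_t)$ for all $t$. For $k\gg0$ the map $\OO(T)\otimes R_k\to\Gamma(Y,\cL^k)$ is onto, and $a,b$ are invertible on $Y$. So every point of $R_{k+l}^2$ differs from some $(an,bd)$ by a pair of sections in $\OO(T)\otimes R_{k+l}$ vanishing on $Y$. Translation by this pair preserves $P/Q$. Thus we can arrange that $Q(t_0;an,bd)\not\equiv0$, and then substitute.
\end{example}

\section{Codominant fields and associativity}\label{codom}

In this section we show that the points created by a codominant field lie on one finite correspondence, and deduce associativity.

\subsection{Branches}
For a conformal field $\C$, put
\[\Omega=\{(s,z)\mid z\in\supp\C(s)F\smallsetminus\supp F\text{ for some }F\in\M(U_s)\},\]
and let $\Gamma$ be the closure of $\Omega$ in $S\times Z$. By definition,
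\begin{equation}\label{incl}
\supp\C(s)F\subset\supp F\cup\Gamma_s.
\end{equation}
Let $S_F=\{s\mid\supp F\subset U_s\}$. If this open set is nonempty, then $\C(s)F$ is a smooth family on it. Discard the components $S_F\times\{z\}$, $z\in\supp F$, of the support of this family. Call the closures in $S\times Z$ of the remaining components the \emph{branches} of $F$.

By Proposition~\ref{finite}, a branch $Y$ of $F$ maps onto $S$, is finite over $S_F$, and has a dense open subset $Y^\circ\subset\Omega$. Every point of $\Omega$ lies on some branch.

\begin{theorem}\label{support}
For a conformal field $\C$, the following are equivalent:
\begin{enumerate}
\item $\C$ is codominant;
\item $\Gamma$ is finite over $S$, and each component of $\Gamma$ dominates both $S$ and $Z$.
\end{enumerate}
If $\K$ is uncountable, they are also equivalent to \textup{(C1)} alone.
\end{theorem}
\begin{proof}
Assume (2), and put $S_V=\{s\mid\Gamma_s\subset V\}$. Since $Z$ is projective, this set is open, also when $V$ varies in a family. It is nonempty because $\Gamma\cap(S\times(Z\smallsetminus V))$ has dimension less than $\dim S$. So (1) holds.

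Now assume (C1). Every branch dominates $Z$, since otherwise (C1) fails for the complement $V$ of the closure of its image.

\emph{There are finitely many branches.} Let $\PP=\PP(R_1)$ be the space of hyperplane sections of $Z$. For a branch $Y$, let $Y^*\subset S\times\PP$ be the closure of
\begin{equation}\label{dual}
\{(s,H)\mid z\in H\text{ for some }(s,z)\in Y^\circ\}.
\end{equation}
This is an irreducible hypersurface. Its fiber over a general $s$ is the union of the hyperplanes dual to the points of $Y_s$. So distinct branches give distinct hypersurfaces. Every pair in \eqref{dual} satisfies $s\notin S_{Z\smallsetminus H}$.

If (C2) holds, apply it to the family $V=Z\smallsetminus H$. We obtain a nonempty open subset of $S\times\PP$ which misses every $Y^*$. Hence there are finitely many of them.

Suppose instead that $\K$ is uncountable and that $Y_1,Y_2,\dots$ are distinct branches. Each $Y_i^*$ dominates $\PP$, since $Y_i$ dominates $Z$. Choose a dense open $W_i\subset Y_i^*$ contained in \eqref{dual} and disjoint from $Y_1^*,\dots,Y_{i-1}^*$. For a very general $H$, all the fibers $(W_i)_H$ are nonempty. They are pairwise disjoint locally closed sets of dimension at least $\dim S-1$, and they lie in the proper closed set $S\smallsetminus S_{Z\smallsetminus H}$. This is impossible.

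Thus $\Gamma$ is the union of finitely many branches.

\emph{The fibers of $\Gamma$ are finite.} Fix $s_0$, and let $\Gamma^0$ be the union of the branches of all the elements of $\M(U_{s_0})$. Its fiber over $s_0$ is finite. We show that $\Gamma^0=\Gamma$.

Let $Y$ be a branch of some $F\in\M(U_{s_1})$. Apply Lemma~\ref{fat} with $U=U_{s_1}$ and $U'=U_{s_0}$. The family $\C(s)F_t$ is smooth on an open set containing $(s_1,0)$. For general $(s,t)$ its support lies in $\Sigma(F_\bullet)_t\cup\Gamma^0_s$. By Proposition~\ref{finite}(3), the same is true at $t=0$. Hence $Y\subset\Gamma^0\cup(S\times\Sigma(F_\bullet)_0)$. As $Y$ dominates $Z$, it lies in $\Gamma^0$.
\end{proof}

Thus $\Gamma$ does the work of the single cycle in the definition of a clean field. Only the multiplicities can be unbounded (Example~\ref{hankel}), and they do not enter the exceptional sets.

\subsection{Associativity}
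Let $\C_1,\dots,\C_k$ be codominant fields on $S_1,\dots,S_k$, with domains $U_{i,s_i}$ and correspondences $\Gamma_i$. For $i<j$ put
\[\sigma_{ij}=\{(s_i,s_j)\mid\Gamma_{j,s_j}\not\subset U_{i,s_i}\}.\]
If $\C_j$ is clean, this is contained in the exceptional set of \cite[\S3.5]{Z}.

\begin{theorem}\label{assoc}
Each $\sigma_{ij}$ is closed and nowhere dense in $S_i\times S_j$. On the open set where $(s_i,s_j)\notin\sigma_{ij}$ for all $i<j$, the product
\[\C_1(s_1)\C_2(s_2)\cdots\C_k(s_k)\]
is a codominant conformal field with domain $\bigcap_iU_{i,s_i}$. It satisfies \eqref{incl} with $\bigcup_i\Gamma_{i,s_i}$ in place of $\Gamma_s$.
\end{theorem}
\begin{proof}
The set $\sigma_{ij}$ is closed because $Z$ is projective. By the proof of Theorem~\ref{support}, for each $s_i$ a general $s_j$ satisfies $\Gamma_{j,s_j}\subset U_{i,s_i}$. So $\sigma_{ij}$ is nowhere dense.

Let $F_t$ and $s_i=s_i(t)$ be as in the axiom for the product. By descending induction on $j$, the family $\C_j(s_j)\cdots\C_k(s_k)F_t$ is defined and smooth, and its support lies in the closed set with fibers
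\[\Sigma(F)_t\cup\Gamma_{j,s_j}\cup\dots\cup\Gamma_{k,s_k}.\]
Indeed, these fibers lie in $U_{j-1,s_{j-1}}$, so the axiom and \eqref{incl} apply to the next factor. For codominance, take $S_V$ to be the set where every $\Gamma_{i,s_i}$ lies in $V$.
\end{proof}

\subsection{A converse}
Finiteness of the set of branches is exactly what is needed to compose a field with the standard field $\mathbf D$.

\begin{proposition}\label{necessity}
Let $\operatorname{char}\K=0$. A conformal field $\C$ has finitely many branches if and only if there is a closed nowhere dense $\sigma\subset R_1^2\times S$ with the following property. For every $F$, the family $\mathbf D_{a/b}\C(s)F$ extends smoothly to all $(a,b,s)\notin\sigma$ such that $\supp F\subset U_s\cap\{b\ne0\}$.
\end{proposition}
\begin{proof}
If there are finitely many branches, take for $\sigma$ the set where $a=0$, or $b=0$, or $b$ vanishes at a point of $\Gamma_s$.

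Conversely, let $z\in\supp G\smallsetminus\supp F$, where $G=\C(s)F\in\M(A)$. By the chain rule, $\mathbf D_\eta G=\sum_{y\in|A|}u_y(\eta)$, where $u_y$ is a linear map from the local ring of $A$ at $y$ to $\M$. We have $u_z\ne0$, since $G$ depends on the variables at $z$.

The fractions $a/b$ span this local ring. Indeed, expanding $b_0/(b_0-\tau b_1)$ produces all the powers $(b_1/b_0)^j$, and these span in characteristic $0$. So $u_z(a/b)$ is nonzero and homogeneous of degree $-1$ in $b$. It must therefore have a pole, and its only possible pole is $b(z)=0$. The other summands have no pole there.

Hence $\sigma$ contains every $(a,b,s)$ with $b(z)=0$. So it contains the hypersurface determined by $Y^*$ for every branch $Y$, and there are finitely many branches.
\end{proof}

For example, the translations $F(\xi(z))\mapsto F(\xi(z+s))$ on $\AF^1$ form a conformal field with infinitely many branches. Some hypothesis is therefore necessary in Theorem~\ref{assoc}.

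\section{Kernels and poles}\label{kernels}

In this section we classify the linear maps on a field of rational functions which respect families, and apply the result to conformal fields.

\subsection{A kernel theorem}
Let $x=(x_1,\dots,x_m)$, and let $\LL$ be any field containing $\K$. A \emph{family} in $\K(x)$ is an expression $f_t=P(t,x)/Q(t,x)$ with $P,Q\in\K[t,x]$. Here $t$ runs through an open subset $T$ of an affine space over $\K$, and $Q(t,\cdot)\ne0$ for every $t\in T$.

Call a $\K$-linear map $c\colon\K(x)\to\LL$ \emph{regular} if for each family there is an element of $\LL(t)$ which is regular at every $\K$-point $t\in T$ and takes the value $c(f_t)$ there. This element is unique.

A regular map commutes with Taylor expansion in $t$. For one parameter, write $f_t=\sum_{j<n}f_jt^j+t^ng_t$, where $g_t$ is again a family, and apply $c$. For several parameters, restrict to lines.

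In particular, the rational function $\Phi(a)\in\LL(a_1,\dots,a_m)$ attached to the family $\prod_i(1-a_ix_i)^{-1}$ has the expansion
\begin{equation}\label{Phi}
\Phi(a)=\sum_\alpha c(x^\alpha)a^\alpha.
\end{equation}
Let $\delta$ bound the degrees of its numerator and denominator.

\begin{theorem}\label{kernel}
A map $c$ is regular if and only if there are a $\K$-algebra homomorphism $\rho\colon\K(x)\to\operatorname{Mat}_e(\LL)$, a row $u$ and a column $v$ such that
\[c(f)=u\,\rho(f)\,v.\]
One can take $e\le(\delta+1)^m$. The matrices $\rho(x_i)$ and the vectors $u,v$ can be taken to be rational expressions, of degree bounded in terms of $m$ and $\delta$, in the moments $c(x^\alpha)$ with $|\alpha|\le2m\delta+1$.
\end{theorem}
\begin{proof}
Sufficiency follows from Cramer's rule, since $\rho(Q(t,\cdot))$ is invertible at each $\K$-point $t$. Assume that $c$ is regular.

\emph{Step 1: each irreducible factor of the denominator of $\Phi$ involves only one variable.} Suppose that some factor involves both $a_1$ and $a_2$. Rename $x_1,x_2,a_1,a_2$ as $x,y,a,b$. For linear forms $p,q$ in $x,y$, let $\Phi_{p,q}(a,b)$ be the rational function attached to the family
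\[\frac1{(1-ap)(1-bq)}\prod_{i\ge3}\frac1{1-a_ix_i}.\]
Regard it as a function of $a,b$ over the algebraic closure of $\LL(a_3,\dots,a_m)$. Every $\Phi_{p,q}$ is regular at $(0,0)$. By assumption, $\Phi=\Phi_{x,y}$ has an irreducible polar curve $Y\subset\PP^1\times\PP^1$ on which neither $a$ nor $b$ is constant.

Put $w=x+y$ and $\gamma=ab/(a+b)$. Then
\[1-\gamma w=\frac{b}{a+b}(1-ax)+\frac{a}{a+b}(1-by).\]
Divide by $(1-\gamma w)(1-ax)(1-by)$, multiply by the remaining factors of the family, and apply $c$. This gives an identity at general $\K$-points, hence an identity of rational functions:
\begin{equation}\label{three}
\Phi_{x,y}(a,b)=\frac b{a+b}\,\Phi_{w,y}(\gamma,b)+\frac a{a+b}\,\Phi_{w,x}(\gamma,a).
\end{equation}
The complete curve $Y$ has a point with $b=0$. At this point $a\ne0$, possibly $a=\infty$, because $Y$ does not pass through $(0,0)$. The functions $b/(a+b)$ and $\gamma=b/(1+b/a)$ are regular and vanish there. So the first summand of \eqref{three} is regular at a point of $Y$, and has no pole along $Y$. By symmetry, neither does the second. This is a contradiction.

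\emph{Step 2: a finite-dimensional algebra.} By Step 1, the denominator of $\Phi$ is $\prod_i\chi_i(a_i)$, where we may take $\chi_i(0)=1$. Extend $c|_{\K[x]}$ to an $\LL$-linear functional $\mu$ on $\LL[x]$. Put
\[J=\{g\in\LL[x]\mid\mu(g\,\LL[x])=0\},\qquad\Lambda=\LL[x]/J.\]
The series $\chi_i(a_i)\Phi(a)$ has degree at most $\delta$ in $a_i$. By \eqref{Phi}, this says that the monic polynomial $x_i^{\delta+1}\chi_i(1/x_i)$ lies in $J$. So $\Lambda$ has a basis consisting of $e\le(\delta+1)^m$ monomials $x^\beta$ with all $\beta_i\le\delta$. The bilinear form $\mu(gh)$ on $\Lambda$ is nondegenerate by construction.

\emph{Step 3: denominators.} Let $Q\in\K[x]$ be nonzero, and put $Q_\tau=1+\tau(Q-1)$. This element is invertible in $\Lambda\otimes\LL(\tau)$, since $Q_0=1$. For $P\in\K[x]$, compare $\mu(PQ_\tau^{-1})$ with the rational function attached to the family $P/Q_\tau$. They have the same Taylor series at $\tau=0$, so they coincide. The second is regular at $\tau=1$.

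As this holds for all $P$ and the form is nondegenerate, $Q_\tau^{-1}$ is itself regular at $\tau=1$. Thus $Q$ is invertible in $\Lambda$, and $c(P/Q)=\mu(PQ^{-1})$.

Take for $\rho$ the action of $\K(x)$ on $\Lambda$ by multiplication. Put $H=(c(x^{\beta+\beta'}))$ and $H_i=(c(x_ix^{\beta+\beta'}))$. In the chosen basis,
\[\rho(x_i)=H^{-1}H_i,\qquad u=(c(x^\beta)),\qquad v=H^{-1}u^{\mathsf T}.\qedhere\]
\end{proof}

\begin{remark}
Decompose $\Lambda$ into local algebras over $\overline{\LL}$. This gives a finite sum
\[c(f)=\sum_{j,\alpha}c_{j\alpha}\,(\partial^{(\alpha)}f)(y_j),\]
where $\partial^{(\alpha)}$ are the divided derivatives and the coordinates of each point $y_j$ are algebraically independent over $\K$. So regular maps are differential operators along algebraic correspondences.
\end{remark}

\subsection{The structure of a codominant field}
\begin{theorem}\label{structure}
Let $\C$ be codominant. For each $m$ there are numbers $N(m)$ and $e(m)$ with the following property. For every $s\in S$ and every subscheme $A\subset U_s$ of length $m$, there is a subscheme $B$ of length at most $N(m)$, supported in $|A|\cup\Gamma_s$, such that
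\[\C(s)F=u\,\rho(F)\,v\in\M(B)\qquad\text{for all }F\in\M(A).\]
Here $\rho\colon\M(A)\to\operatorname{Mat}_e(\M(B))$ is a $\K$-algebra homomorphism with $e\le e(m)$, and $u,v$ are a row and a column over $\M(B)$.
\end{theorem}

The case $e=1$ corresponds to the semigeometric operators of \cite[Remark 3.23]{Z}.

\begin{proof}
Choose linear coordinates $x$ on $\OO(A)$, so that $\M(A)=\K(x)$. If $f_t$ is a family in $\K(x)$, then $\C(s)f_t$ is smooth. Its members have bounded length, and their supports lie in the fixed finite set $|A|\cup\Gamma_s$. So they lie in one field $\M(B')$, and the family is elementary over $B'$ by Lemma~\ref{elem}. Hence $\C(s)\colon\K(x)\to\M$ is regular, and Theorem~\ref{kernel} applies.

To obtain uniform bounds, let $T_m$ be the space of all quadruples $(s,A,x,a)$ with $a\in\K^m$. It is a finite union of varieties, and on each of them
\begin{equation}\label{universal}
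\C(s)\prod_i(1-a_ix_i)^{-1}
\end{equation}
is a smooth family. Let $N_0$ bound the lengths of its members. Define $B$ by the $N_0$-th power of the ideal of $|A|\cup\Gamma_s$. The length of $B$ is bounded in terms of $m$, because $\Gamma$ is finite over $S$ and $Z$ has bounded embedding dimension.

The function $\Phi$ is defined over $\M(B)$. Hence so are the moments, and with them $\rho$, $u$ and $v$. Finally, finitely many expressions (b) of Definition~\ref{smooth} cover $T_m$. They bound the degree $\delta$ of $\Phi$ in $a$, and therefore $e$.
\end{proof}

\subsection{Orders of poles}
Let $\bar S$ be a normal projective variety birational to $S$, and let $D\subset\bar S$ be a prime divisor. The order of $\C(s)F$ along $D$ is the order of the rational function $(\C(s)F)(n/d)$ along $D\times R_k^2$, for $k\gg0$. The proof below shows that it does not depend on $k$.

\begin{theorem}\label{poles}
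Let $\C$ be a codominant field, for instance a product as in Theorem~\ref{assoc}. For each $m$ there is a constant $c(m)$ such that, whenever $\len F=m$ and $S_F\ne\varnothing$, the pole of $\C(s)F$ along any prime divisor of $\bar S$ has order at most
\[c(m)(1+\deg F).\]
\end{theorem}
\begin{proof}
Let $F\in\M(A)$ with $A$ of length $m$ and $|A|=\supp F$. By Theorem~\ref{structure}, over a dense open subset of $S$ we have $\C(s)\M(A)\subset\M(B_s)$ for a flat family $B_s$ whose length is bounded in terms of $m$. Indeed, one can take the disjoint union of a constant thickening of $|A|$ and the fiber of a thickening of $\Gamma$.

By Lemma~\ref{elem}, $\C(s)F$ is a rational function on the bundle $\OO(B_s)$. The family $B_s$ extends flatly over the generic point of $D$, since the Hilbert scheme is proper. Once $k$ is at least the length of $B_s$, the map $(n,d)\mapsto(n/d)|_{B_s}$ is smooth and dominant on each fiber, so it preserves the order along $D$. We may therefore fix one large $k$, depending only on $m$, and use it for all $A$, $F$ and $D$.

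Let $X$ be the product of $\bar S$ with the projective space completing $R_k^2$, and put $\LL=\K(X)$. Define
\[c\colon\M(A)=\K(x)\to\LL,\qquad c(F)=(\C(s)F)(n/d).\]
This map is regular, by Lemma~\ref{elem} applied to $\C(s)f_t$ and $B_s$.

For $f\in\LL$, let $h(f)$ be the degree of the polar divisor of $f$ in a fixed projective embedding of $X$. It bounds the order of every pole of $f$. Moreover $h(1/f)=h(f)$, and $h(fg)\le h(f)+h(g)$. A polynomial of degree $j$ in $f_1,\dots,f_r$ has $h\le j\sum h(f_i)$.

Cover $T_m$ by finitely many affine sets on which \eqref{universal} has an expression (b). Choose one containing a point $(s,A,x,0)$, and specialize $(A,x)$. This writes $\Phi$ as a quotient of two polynomials in $a$, with denominator nonzero at $a=0$. Their degrees, and the values of $h$ on their coefficients, are bounded in terms of $m$ alone. So the same is true of $\delta$, of the values of $h$ on the moments occurring in Theorem~\ref{kernel}, and of the values of $h$ on the entries of $\rho(x_i)$, $u$ and $v$.

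For $F=P/Q$, Cramer's rule writes $c(F)=u\,\rho(P)\rho(Q)^{-1}v$ as a quotient of two polynomials of degree at most $e\deg F+2$ in these entries. Hence $h(c(F))\le c(m)(1+\deg F)$.
\end{proof}

\section{Examples}\label{examples}

In this section $Z=\PP^1$, with affine coordinate $z$, and all parameters run through $\AF^1$. Put $\mathbf M(r)=\mathbf M_{z-r}$.

\subsection{Linear growth is attained}
\begin{example}
Let $(\mathbf B(s)F)(\xi)=F(\xi(s)\xi)$. On $R_k^2$ this is the substitution $(n,d)\mapsto(n(s)n,d(s)d)$, which is dominant for every $s$. So $\mathbf B$ is a conformal field defined on all of $\M$. It adds only the reduced point $s$ to supports, so it is clean and codominant. We have
\[\mathbf M(r)\mathbf B(s)E_0^{-j}=\bigl(r(r-s)E_0E_s\bigr)^{-j}.\]
Here $\len E_0^{-j}=1$ and $\deg E_0^{-j}=j$, and the pole along $r=s$ has order $j$. No fixed power of $r-s$ makes $\mathbf M(r)\mathbf B(s)$ smooth.
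\end{example}

\subsection{Indeterminacy of a triple product}
\begin{example}
Fix $\lambda\ne0,-1$, and let $(\mathbf B'(s)F)(\xi)=F(\xi+\lambda\xi(s))$. The substitution $(n,d)\mapsto(d(s)n+\lambda n(s)d,\,d(s)d)$ is dominant, so this is again a clean codominant field. Let $\mathbf E_t^{-1}$ be multiplication by $E_t^{-1}$. For $0\ne F\in\M(\AF^1)$,
\[\mathbf M(r)\mathbf B'(s)\mathbf E_t^{-1}F=\frac{\mathbf M(r)\mathbf B'(s)F}{(t-r)E_t+\lambda(s-r)E_s}.\]
The denominator gives the hypersurface
\[(t-r)\,n(t)d(s)+\lambda(s-r)\,n(s)d(t)=0.\]
This equation is linear in $n$. A common factor of its coefficients would divide $t-s$, which is excluded by $\lambda\ne-1$. So the hypersurface is irreducible.

It is not cancelled by the numerator, which is independent of $t$, nor by any nonzero scalar factor $\varphi(r,s,t)$. It contains the whole fiber over each point with $r=s=t$. Hence no such $\varphi$ makes the product smooth at these points. The exceptional sets are $r=s$ and $r=t$, so this is consistent with Theorem~\ref{assoc}.
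\end{example}

\subsection{Dependence on the length}
\begin{example}\label{hankel}
The operators $\mathbf D_{z^i}$ on $\M(\AF^1)$ commute and preserve each $\M(A)$. Put
\[\mathbf H_j=\det(\mathbf D_{z^{i+i'}})_{0\le i,i'<j}.\]
If $A$ has length less than $j$, its equation gives a linear relation between the columns, so $\mathbf H_j$ kills $\M(A)$. For $F=E_{z_1}\cdots E_{z_m}$ with distinct $z_l$, we have $\mathbf D_{z^i}F=(\sum_lz_l^i)F$. Therefore
\[\mathbf H_mF=\prod_{l<l'}(z_l-z_{l'})^2\,F\ne0.\]
Let $E_s^{(n)}$ be the $n$-th Taylor coefficient of $\xi$ at $s$. For any increasing sequence $n_j$, put
\[\C(s)=\sum_{j\ge1}E_s^{(n_j)}\mathbf H_j.\]
On a smooth family this sum is finite, by Proposition~\ref{finite}(1). So $\C$ is a codominant field, and $\Gamma$ is the diagonal.

For the above $F$ and general $s$, we have $\len\C(s)F>n_m$. Also, $\mathbf M_{1/(z-r)}\C(s)F$ has a pole of order $n_m+1$ along $r=s$. Thus $N(m)$ and $c(m)$ can grow arbitrarily fast. The field $\C$ is not clean, so it is covered by Theorem~\ref{assoc} but not by \cite[Theorem 3.24]{Z}.
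\end{example}

\begin{remark}
Suppose that $\K=\{h_1,h_2,\dots\}$ is countable, and put $p_j=\prod_{i\le j}(z-h_i)$. In the last example, replace $E_s^{(n_j)}$ by $\sum_{p_j(z)=s}E_z$. For each $z\in\K$ the set of values $p_j(z)$ is finite, so (C1) holds. But every curve $s=p_j(z)$ is a branch. So uncountability is needed in the last assertion of Theorem~\ref{support}.
\end{remark}

\section{Meromorphic functionals of rational loops}\label{func}

In this section we show that $\M$ is the whole field of meromorphic functionals. Here $\cL$ may be any ample line bundle on $Z$.

\subsection{Compatible systems}
Fix $r\ge1$. A point $v=(v_0:\dots:v_r)$ of $\widetilde R_k=\PP(R_k^{r+1})$ defines a rational map from $Z$ to $\PP^r$. A nonzero $\theta\in R_l$ defines a map
\[\alpha_\theta\colon\widetilde R_k\to\widetilde R_{k+l},\qquad v\mapsto\theta v.\]
A \emph{compatible system} is a sequence of rational functions $F_k$ on $\widetilde R_k$ such that, for all large $k,l$ and general $\theta\in R_l$, the pull-back $\alpha_\theta^*F_{k+l}$ is defined and equals $F_k$. Write $F_k=P_k/Q_k$ with coprime forms of degree $\nu_k$. Let $\mathcal I_k=\{P_k=Q_k=0\}$ be the indeterminacy set.

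For $r=1$, condition (1) below is the definition of a meromorphic functional in \cite[\S0.11]{Z}, and (3) says that the functional belongs to $\M$.

\begin{theorem}\label{loops}
For a compatible system, the following are equivalent:
\begin{enumerate}
\item $\alpha_\theta^{-1}(\mathcal I_{k+l})=\mathcal I_k$ for all large $k,l$ and general $\theta\in R_l$;
\item the degrees $\nu_k$ are bounded;
\item there are a finite subscheme $B\subset Z$ and a rational function $G$ on $\OO(B)^r$ such that
\[F_k(v)=G\bigl((v_1/v_0)|_B,\dots,(v_r/v_0)|_B\bigr)\qquad\text{for all large }k.\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the theorem}
For large $k,l$ and general $\theta$, compatibility gives
\begin{equation}\label{compat}
P_{k+l}(\theta v)=g(v)P_k(v),\qquad Q_{k+l}(\theta v)=g(v)Q_k(v),
\end{equation}
where $g$ is a nonzero form of degree $\nu_{k+l}-\nu_k$. Since $\mathcal I_k$ has codimension at least $2$, condition (1) holds exactly when $g$ is constant. So (1) says that $\nu_k$ is eventually constant. As $\nu_{k+l}\ge\nu_k$ for large $k$ and $l$, this is equivalent to (2). Clearly (3) implies (2).

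Assume now that $\nu_k=\nu$ for large $k$. We may assume that $\nu>0$.

\emph{Step 1: passage to an affine algebra.} In \eqref{compat} we have $g=c_{k,l}(\theta)$, where $c_{k,l}$ is a nonzero form of degree $\nu$ on $R_l$. The identities then hold for all $\theta$. Choose a large $e$ with $\cL^e$ very ample. Computing $Q_{k+2e}(\theta\theta'v)$ in two ways gives
\[c_{k+e,e}(\theta')\,c_{k,e}(\theta)=c_{k+e,e}(\theta)\,c_{k,e}(\theta').\]
So the forms $c_{je,e}$, $j\ge1$, are all proportional. Choose $\theta_0$ at which they do not vanish, and rescale the pairs $(P_{je},Q_{je})$ so that $c_{je,e}(\theta_0)=1$.

The algebra $\mathcal A$ of regular functions on the affine set $\{\theta_0\ne0\}$ is the union of the spaces $R_{je}/\theta_0^j$. The forms $P_{je}$ and $Q_{je}$ glue to functions $P,Q$ on $W=\mathcal A^{r+1}$. These are forms of degree $\nu$ on every finite-dimensional subspace.

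Fix $v^0$ with $Q(v^0)\ne0$, and put $N(a)=Q(av^0)/Q(v^0)$. By \eqref{compat},
\begin{equation}\label{norm}
P(av)=N(a)P(v),\qquad Q(av)=N(a)Q(v)\qquad(a\in\mathcal A,\ v\in W).
\end{equation}
In particular, $N$ is multiplicative and $N(1)=1$.

\emph{Step 2: linearization.} Let $\mathcal R\subset\mathcal A^{\otimes\nu}$ and $\mathcal W\subset W^{\otimes\nu}$ be the subspaces of symmetric tensors, with tensor products taken over $\K$. Since $\K$ is infinite, they are spanned by the tensors $a^{\otimes\nu}$ and $v^{\otimes\nu}$, and forms of degree $\nu$ are the same as linear functionals on them. So there are linear functionals with
\[N(a)=\widehat N(a^{\otimes\nu}),\qquad P(v)=\widehat P(v^{\otimes\nu}),\qquad Q(v)=\widehat Q(v^{\otimes\nu}).\]
The functional $\widehat N\colon\mathcal R\to\K$ is a ring homomorphism. Let $\mathfrak n$ be its kernel. By \eqref{norm}, both $\widehat P$ and $\widehat Q$ vanish on $\mathfrak n\mathcal W$.

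\emph{Step 3: the finite subscheme.} By Noether's theorem on invariants of finite groups, $\mathcal R$ is finitely generated and $\mathcal A^{\otimes\nu}$ is a finite $\mathcal R$-module. Hence $W^{\otimes\nu}$ is a finite $\mathcal R$-module as well. The Artin--Rees lemma gives an integer $b$ with
\[\mathcal W\cap\mathfrak n^bW^{\otimes\nu}\subset\mathfrak n\mathcal W.\]
The algebra $\mathcal A^{\otimes\nu}/\mathfrak n^b\mathcal A^{\otimes\nu}$ is finite-dimensional. Let $I$ be the kernel of the map from $\mathcal A$ into it through the first tensor factor. By symmetry, every other factor gives the same kernel. Put $B=\operatorname{Spec}\mathcal A/I$. For $v\in W$ and $w\in IW$,
\[(v+w)^{\otimes\nu}-v^{\otimes\nu}\in\mathcal W\cap\mathfrak n^bW^{\otimes\nu}\subset\mathfrak n\mathcal W.\]
Therefore $P$ and $Q$ factor through $\OO(B)^{r+1}$, and $N$ factors through $\OO(B)$.

Being multiplicative, $N$ does not vanish on $\OO(B)^\times$. So $P/Q$ is invariant under this group. Put
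\[G(\xi_1,\dots,\xi_r)=\frac{P(1,\xi_1,\dots,\xi_r)}{Q(1,\xi_1,\dots,\xi_r)}.\]
Then (3) holds for large $k$ divisible by $e$. For any other large $k$, choose a large $l$ with $k+l$ divisible by $e$, and pull back by a general $\alpha_\theta$. \qed

\end{document}
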